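\documentclass[letterpaper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Capa}{Cap}

\title[Transboundary potentials and oscillation]{Transboundary potentials, oscillation, and uncountably connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
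\keywords{transboundary modulus, potential function, oscillation identity, capacity, infinitely connected domain}
\subjclass[2020]{Primary 31A15; Secondary 30C20, 31C45}

\begin{document}

\begin{abstract}
We prove that the oscillation of the transboundary $(p,q)$-potential at each complementary component of a planar domain equals the extremal weight of that component whenever $1<q\le 2\le p<\infty$. Heikkil\"a, Pandey, and Rajala established this identity for countably connected domains and left open whether countability is needed, even for $p=q=2$. Our main tool is an extension theorem that controls the oscillation of a function at all complementary components at once. It also shows, for all exponents, that transboundary capacity never exceeds transboundary modulus and that the two agree in countably connected domains.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we remove the countability assumption from the oscillation identity for transboundary modulus.

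\begin{theorem}\label{theorem:intro}
Let $1<q\le 2\le p<\infty$. In domains of arbitrary connectivity, the oscillation of the transboundary $(p,q)$-potential at each bounded complementary component is equal to the extremal weight of that component.
\end{theorem}

\subsection{Background}\label{section:background}
We fix the following setting for the whole paper. Let $Q\subset\C$ be a bounded Jordan domain whose boundary $J$ is divided into four open arcs $\xi_1,\dots,\xi_4$, in cyclic order, and their endpoints. Let $K\subset Q$ be a compact set such that $\Omega=Q\setminus K$ is connected, and let $\CC$ be the set of components of $K$. We collapse each of these components to a point. By Moore's theorem \cite{Moore}, the resulting quotient $S$ of $\widehat\C$ is a topological sphere. We regard $\Omega$, $J$, and $\CC$ as subsets of $S$ and set $X=\Omega\cup\CC$. The set $\CC$ is compact and totally disconnected, and it may be uncountable.

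A \textit{weight} is a Borel function $\rho\colon X\to[0,\infty]$. For $1<p,q<\infty$, its energy and the $\rho$-length of a path $\gamma$ in $X$ are
\[
E_{p,q}(\rho)=\int_\Omega\rho^p\,dm_2+\sum_{a\in\CC}\rho(a)^q,
\qquad
\hat\ell(\rho,\gamma)=\int_\gamma\rho\,ds+\sum_{a\in\CC\cap|\gamma|}\rho(a).
\]
Here $m_2$ is Lebesgue measure and $|\gamma|$ is the trace of $\gamma$. The line integral is taken over the maximal subpaths of $\gamma$ in $\Omega$, and it is infinite if one of them is not locally rectifiable. A weight is \textit{admissible} for a path family if it gives length at least $1$ to every path of the family. The infimum of the energies of admissible weights is the \textit{transboundary modulus} $\Mod_{p,q}$ of the family. A weight is \textit{weakly admissible} if it is admissible once a subfamily of modulus zero is discarded.

\begin{definition}\label{definition:potential}
Let $\Gamma$ be the family of paths $\gamma\colon(0,1)\to X$ that tend to a point of $\xi_1$ at $0$ and to a point of $\xi_3$ at $1$. The \textit{extremal weight} $\rho_0$ is the weakly admissible weight for $\Gamma$ with energy $\Mod_{p,q}\Gamma$. The \textit{transboundary $(p,q)$-potential} is the $p$-harmonic function $u\colon\Omega\to[0,1]$ with boundary values $0$ on $\xi_1$ and $1$ on $\xi_3$ such that $|\nabla u|=\rho_0$ almost everywhere in $\Omega$.
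\end{definition}

Heikkil\"a, Pandey, and Rajala \cite{HPR} proved that these objects exist and are unique, the weight up to a null subset of $\Omega$. For a function $g$ on $\Omega$ and $x\in X$ we write
\[
g^+(x)=\limsup_{\Omega\ni z\to x}g(z),\qquad g^-(x)=\liminf_{\Omega\ni z\to x}g(z),\qquad \osc_x g=g^+(x)-g^-(x),
\]
with $\osc_xg=\infty$ if $g$ is unbounded near $x$. The counterpart on $\CC$ of the equation $|\nabla u|=\rho_0$ is the \textit{oscillation identity}
\begin{equation}\label{eq:identity}
\osc_a u=\rho_0(a)\quad\text{for every $a\in\CC$.}
\end{equation}
This is a strong regularity statement. Since $\rho_0$ has finite energy, it implies that $u$ has a limit at all but countably many components of $K$, however large these components are.

Transboundary modulus was introduced for $p=q=2$ by Schramm \cite{Schramm} in connection with Koebe's conjecture on circle domains. A preprint version of his paper uses the potential and its harmonic conjugate to map countably connected domains onto square domains, and so reproves the existence theorem of He and Schramm \cite{HS}; see the accounts in \cite{HPR,NtSurvey}. A related potential theory on Sierpi\'nski carpets, under geometric assumptions on the peripheral disks, was developed by Ntalampekos \cite{NtCarpets}.

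The identity \eqref{eq:identity} is proved in \cite[Theorem 1.2]{HPR} when $\CC$ is finite, and when $\CC$ is countable and $q\le2\le p$. By \cite[Theorems 1.3 and 1.4]{HPR}, it fails in some countably connected domain as soon as $q>2$ or $p<2$. The following problem is left open in \cite[Section 1.3]{HPR}.

\begin{question}
Does \eqref{eq:identity} hold when $\CC$ is uncountable, at least for $p=q=2$?
\end{question}

Theorem \ref{theorem:intro} gives an affirmative answer, and by the examples just quoted its range of exponents is the largest possible.

A proof of Koebe's conjecture was recently announced by OpenAI \cite{Open}. This suggests approaching the question by transplanting it to a circle domain. We do not follow that route, and no uniformization theorem is used below. We also make no claim about the conjugate of $u$, so our results do not give a proof of Koebe's conjecture.

\subsection{Extension with controlled oscillation}
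A \textit{region} is the image in $S$ of the closure of a subdomain of $Q$ that is bounded by finitely many disjoint polygonal Jordan curves in $\Omega$. It is a \textit{Jordan region} if there is only one curve. For a weight $\rho$ and a Borel set $A\subset X$ we set
\[
\ell_\rho(A)=\int_{A\cap\Omega}\rho\,d\HH^1+\sum_{a\in A\cap\CC}\rho(a),
\]
where $\HH^1$ is Euclidean Hausdorff measure. Our main tool is the following theorem, which involves neither exponents nor integrability.

\begin{theorem}\label{theorem:extension}
Let $\sigma\colon X\to[0,\infty)$ be continuous and positive on $\Omega$, and zero at all but countably many points of $\CC$. Let $W$ be a region and let $f\colon\partial W\to\R$ satisfy
\[
|f(z)-f(w)|\le\ell_\sigma(A)
\]
for every continuum $A\subset W$ and all $z,w\in A\cap\partial W$. Then for each $\Lambda>1$ there is a locally Lipschitz function $g\colon W\cap\Omega\to\R$ such that $g=f$ on $\partial W$,
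\[
|\nabla g|\le\Lambda\sigma\ \text{ a.e.},\qquad\text{and}\qquad \osc_ag\le\Lambda\sigma(a)\ \text{ for every $a\in W\cap\CC$.}
\]
\end{theorem}

\subsection{Modulus and capacity}
Following \cite{HPR}, but using locally Lipschitz competitors, we define the \textit{transboundary capacity} by
\[
\Capa_{p,q}=\inf_g\Big\{\int_\Omega|\nabla g|^p\,dm_2+\sum_{a\in\CC}(\osc_ag)^q\Big\},
\]
where $g$ has boundary values $0$ on $\xi_1$ and $1$ on $\xi_3$. It is shown in \cite[Theorem 5.11]{HPR} that capacity and modulus agree in those countably connected domains in which \eqref{eq:identity} holds. They can differ when $\CC$ is uncountable \cite[Remark 5.13]{HPR}. Theorem \ref{theorem:extension} yields a comparison that remains valid when the oscillation identity fails.

\begin{theorem}\label{theorem:capacity}
For all $1<p,q<\infty$ we have $\Capa_{p,q}\le\Mod_{p,q}\Gamma$. If $\CC$ is countable, then equality holds.
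\end{theorem}

\subsection{Proof strategy}
To bound the oscillation of an extremal function at $a\in\CC$, one surrounds $a$ by short curves and applies a maximum principle. In the absence of geometric assumptions, such curves can be obtained as level sets from a coarea inequality. We take this scheme from the work of Rajala \cite{Rajala} and Rajala and Romney \cite{RR} on metric surfaces. In our setting it is circular if it is applied to $u$ itself. The levels of a function $g$ that pass through a point $b\in\CC$ fill an interval of length $\osc_bg$, so the coarea inequality at $a$ requires oscillation bounds at all nearby components. If $\CC$ is a Cantor set, there is no component at which an induction could start.

Theorem \ref{theorem:extension} provides a substitute for $u$ that already has these bounds. The usual extension by a distance function does not give them, because points close to $a$ need not be joined to $a$ by short paths. Compactness arguments, such as those that give density of continuous functions in Sobolev spaces on metric spaces \cite{EP}, meet a different obstacle: transboundary length is not lower semicontinuous. Paths that avoid a point of positive weight may converge to a path through it.

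In Section \ref{section:extension} we therefore start from the functions with the desired oscillation bounds, and we prove that the pseudometric they define dominates the infimum of the lengths of continua. We build a short continuum by repeated subdivision, treating one point of positive weight at each step. Either the weight of that point is paid for, or a whole neighborhood of it is excluded from all later steps. Thus no unpaid weight appears in the limit. The treatment of a single point resembles the inductive step in \cite{HS,Schramm}, but the point need not be isolated in any sense.

In Section \ref{section:potential} we prove the maximum principle and apply the coarea formula to the extension of $u$ from the boundary of a small neighborhood of $a$. The restriction $q\le2\le p$ enters only in this last step. The precise form of Theorem \ref{theorem:intro} is Theorem \ref{theorem:restate}.

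\section{The extension theorem}\label{section:extension}

Throughout this section $\sigma$ is as in Theorem \ref{theorem:extension}, and diameters refer to a fixed metric on $S$. We use two standard properties of compact totally disconnected subsets of a sphere. If $W$ is a region, then $W\cap\Omega$ is connected and dense in $W$. Also, $W\cap\CC$ can be covered by finitely many disjoint Jordan regions of arbitrarily small diameter that lie in $\inter W$. Their boundaries can be taken to be polygonal because they are compact subsets of $\Omega$.

For $z,w\in W\cap\Omega$, let $\delta_W(z,w)$ be the infimum of $\int_\gamma\sigma\,ds$ over the polygonal paths $\gamma$ in $W\cap\Omega$ from $z$ to $w$. This metric is locally bi-Lipschitz equivalent to the Euclidean one.

\begin{definition}
The class $\RR(W)$ consists of the functions $g\colon W\cap\Omega\to\R$ that are $1$-Lipschitz with respect to $\delta_W$ and satisfy $\osc_ag\le\sigma(a)$ for all $a\in W\cap\CC$. For $z,w\in W\cap\Omega$ we set
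\[
d_W(z,w)=\sup\{|g(z)-g(w)|:g\in\RR(W)\}.
\]
\end{definition}

The class $\RR(W)$ contains the constants. It is closed under addition of constants, multiplication by numbers in $[-1,1]$, and finite maxima and minima. Since $\sigma$ is continuous on $\Omega$, its members satisfy $|\nabla g|\le\sigma$ a.e. The function $d_W$ is a pseudometric with $d_W\le\delta_W$, so it is finite and continuous. If $W\cap\CC=\emptyset$, then $\delta_W(z,\cdot)\in\RR(W)$, and hence $d_W=\delta_W$.

The next lemma combines the lattice argument of Kakutani and Stone with McShane's extension formula.

\begin{lemma}[Boundary values]\label{lemma:boundary}
Let $W$ be a region, let $f\colon\partial W\to\R$ be $1$-Lipschitz with respect to $d_W$, and let $0<\lambda<1$. Then there is $g\in\RR(W)$ such that $g=\lambda f$ on $\partial W$ and $\lambda\min f\le g\le\lambda\max f$.
\end{lemma}

\begin{proof}
There are $c>0$ and a neighborhood $N\subset W$ of $W\cap\CC$ such that $\delta_W(x,\partial W)\ge c$ for $x\in N\cap\Omega$. Let $\eta=(1-\lambda)c$.

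By the definition of $d_W$, for all $z,w\in\partial W$ there is $g_{z,w}\in\RR(W)$ with $g_{z,w}(z)=f(z)$ and $|g_{z,w}(w)-f(w)|<\eta$. Fix $z$. Since $\partial W$ is compact, the minimum $g_z$ of finitely many of these functions satisfies $g_z(z)=f(z)$ and $g_z<f+\eta$ on $\partial W$. For the same reason, the maximum $g_0\in\RR(W)$ of finitely many functions $g_z$ satisfies $|g_0-f|<\eta$ on $\partial W$. Define
\[
\varphi(x)=\max_{z\in\partial W}\big(\lambda f(z)-\delta_W(x,z)\big),\qquad
\psi(x)=\min_{z\in\partial W}\big(\lambda f(z)+\delta_W(x,z)\big).
\]
Since $d_W\le\delta_W$, we have $\varphi=\psi=\lambda f$ on $\partial W$. Therefore $g=\max\{\varphi,\min\{\psi,\lambda g_0\}\}$ equals $\lambda f$ on $\partial W$, and it is $1$-Lipschitz with respect to $\delta_W$. For $x\in N\cap\Omega$ and $z\in\partial W$ we have
\[
|\lambda g_0(x)-\lambda f(z)|\le\lambda\delta_W(x,z)+\eta\le\delta_W(x,z).
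\]
Thus $g=\lambda g_0$ in $N\cap\Omega$, which shows that $g\in\RR(W)$. Finally, we truncate $g$ to the interval $[\lambda\min f,\lambda\max f]$.
\end{proof}

A \textit{link} is an object of one of the following two types.
\begin{itemize}
\item A polygonal path $\gamma$ in $\Omega$. Its marked points are its endpoints and its cost is $\int_\gamma\sigma\,ds$.
\item A region $W$ that meets $\CC$, with two marked points $x,y\in\partial W$. Its cost is $d_W(x,y)$.
\end{itemize}
We also regard a link as a subset of $X$. A \textit{chain} is a finite or infinite sequence of links in which the second marked point of each link is the first marked point of the next.

\begin{lemma}[Subdivision]\label{lemma:subdivision}
Let $W$ be a region that meets $\CC$, let $x,y\in\partial W$, and let $a\in\CC$ and $\eta>0$. There is a family of links contained in $W\setminus\{a\}$ such that the regions among them have diameter less than $\eta$ and one of the following holds.
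\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{alt:finite} The links form a finite chain from $x$ to $y$ of total cost less than $d_W(x,y)+\eta$.
\item\label{alt:infinite} We have $a\in W$, the links form two infinite chains that start at $x$ and at $y$, and the links of each chain converge to $a$. Their total cost plus $\sigma(a)$ is less than $d_W(x,y)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $W\cap\CC$ by finitely many disjoint Jordan regions in $\inter W$ of diameter less than $\eta$. These regions and the closure of their complement in $W$ will be called \textit{cells}. If $a\in W$, let $U_1$ be the cell containing $a$, and choose Jordan regions $U_{k+1}\subset\inter U_k$, $k\in\N$, with $\bigcap_kU_k=\{a\}$. In that case we replace the cell $U_1$ by the cells $U_k\setminus\inter U_{k+1}$, $k\in\N$. Let $\Sigma$ be the union of the boundaries of the cells.

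A \textit{walk} is a finite sequence of vertices $z_0,\dots,z_m\in\Sigma$ together with cells $W_1,\dots,W_m$ such that $z_{i-1},z_i\in\partial W_i$. Its cost is $\sum_id_{W_i}(z_{i-1},z_i)$. Let $D(z,w)$ be the infimum of the costs of the walks from $z$ to $w$. This is a finite pseudometric on $\Sigma$.

Suppose that $f\colon\Sigma\to\R$ is $1$-Lipschitz with respect to $D$ and that $0<\lambda<1$. Lemma \ref{lemma:boundary} applies in each cell, and the extensions combine to a function $g$ on $W\cap\Omega$ with $g=\lambda f$ on $\Sigma$. A polygonal path in $W\cap\Omega$ splits into finitely many segments that each lie in a cell, so $g$ is $1$-Lipschitz with respect to $\delta_W$. Each point $b\ne a$ of $W\cap\CC$ is interior to a cell, so $\osc_bg\le\sigma(b)$.

If $a\notin W$, then $g\in\RR(W)$. Taking $f=D(x,\cdot)$ and letting $\lambda\to1$ gives $D(x,y)\le d_W(x,y)$.

Suppose now that $a\in W$. Every cell lies either in $U_k$ or outside $\inter U_k$, so a walk from $\partial W$ to $\Sigma\cap U_k$ has a vertex on $\partial U_k$. In particular, $\alpha_k=D(x,\partial U_k)$ and $\beta_k=D(y,\partial U_k)$ increase to limits $\alpha,\beta\in[0,\infty]$. We claim that
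\begin{equation}\label{eq:alternative}
\min\{D(x,y),\,\alpha+\sigma(a)+\beta\}\le d_W(x,y).
\end{equation}
Fix $k$, let $m_k=\min\{D(x,y),\alpha_k+\sigma(a)+\beta_k\}$, and define
\[
f(z)=\min\big\{D(x,z),\ \max\{\alpha_k+\sigma(a),\,m_k-D(y,z)\}\big\},\quad z\in\Sigma.
\]
Then $f$ is $1$-Lipschitz with respect to $D$, $f(x)=0$, and $f(y)\ge m_k$. If $z\in\Sigma\cap U_k$, then $D(x,z)\ge\alpha_k$ and $D(y,z)\ge\beta_k$, so
\[
\alpha_k\le f(z)\le\alpha_k+\sigma(a).
\]
By the bounds in Lemma \ref{lemma:boundary}, the corresponding function $g$ maps $U_k\cap\Omega$ into an interval of length $\lambda\sigma(a)$. Hence $g\in\RR(W)$ and $d_W(x,y)\ge\lambda m_k$. Letting $\lambda\to1$ and $k\to\infty$ proves \eqref{eq:alternative}.

Next, assuming that $\alpha<\infty$, we construct infinite walks from $x$ whose cells converge to $a$ and whose cost exceeds $\alpha$ by as little as we wish. Let $D_0=D$, and for $k\ge1$ let $D_k$ be defined like $D$, using only the cells contained in $U_k$. For $n\in\N$, choose a walk from $z_{n,0}=x$ to $\partial U_n$ of cost at most $\alpha+1/n$. For $1\le k\le n$, let $z_{n,k}$ be its last vertex on $\partial U_k$. After that vertex the walk uses only cells in $U_k$. Therefore these vertices occur in the order of their indices, and
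\[
\sum_{k=0}^{n-1}D_k(z_{n,k},z_{n,k+1})\le\alpha+1/n.
\]
Along a subsequence of the indices $n$, we have $z_{n,k}\to z_k$ for every $k$, where $z_0=x$ and $z_k\in\partial U_k$ for $k\ge1$. The pseudometrics $D_k$ are continuous, because those of the cells are. Thus $\sum_{k\ge0}D_k(z_k,z_{k+1})\le\alpha$. It remains to concatenate walks that realize these distances up to summable errors. The same construction applies to $y$ and $\beta$.

In every case we obtain either a finite walk or two infinite walks with the properties in \ref{alt:finite} or \ref{alt:infinite}. The steps whose cells meet $\CC$ are links of diameter less than $\eta$. For any other step we have $d_{W_i}=\delta_{W_i}$, and we replace it by a polygonal path in $W_i$. These paths can be chosen so that the total cost increases by an arbitrarily small amount.
\end{proof}

\begin{proposition}[Short continua]\label{prop:continuum}
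Let $W$ be a region, $x,y\in\partial W$, and $L>d_W(x,y)$. Then there is a continuum $A\subset W$ that contains $x$ and $y$ and satisfies $\ell_\sigma(A)\le L$.
\end{proposition}

\begin{proof}
If $W\cap\CC=\emptyset$, then $d_W=\delta_W$ and we can take a polygonal path. Otherwise, let $\{a_n\}_{n\in\N}$ be a sequence in $\CC$, possibly with repetitions, that contains all points of $\CC$ at which $\sigma$ is positive. We construct countable indexed families $\mathcal L_n$ of links and increasing sets $P_n\subset\{a_1,\dots,a_n\}$, $n\ge0$, with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{ind:a} For $n\ge1$, no link of $\mathcal L_n$ contains any of $a_1,\dots,a_n$, and the regions in $\mathcal L_n$ have diameter less than $1/n$.
\item\label{ind:b} Each point of $S\setminus P_n$ has a neighborhood that meets only finitely many links of $\mathcal L_n$.
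\item\label{ind:c} Whenever we select from each link of $\mathcal L_n$ a connected subset containing its marked points, the union of these subsets and $P_n$ is connected and contains $x$ and $y$.
\item\label{ind:d} The total cost of $\mathcal L_n$ plus $\sum_{a\in P_n}\sigma(a)$ is less than $L$.
\end{enumerate}

Let $P_0=\emptyset$, and let $\mathcal L_0$ consist of $W$ with marked points $x,y$. Given $\mathcal L_{n-1}$, we keep all its paths, and we replace each of its regions by the family given by Lemma \ref{lemma:subdivision} for $a=a_n$. The numbers $\eta$ are chosen smaller than $1/n$ and with sum smaller than the gap in \ref{ind:d}. We set $P_n=P_{n-1}\cup\{a_n\}$ if alternative \ref{alt:infinite} occurs for some region, and $P_n=P_{n-1}$ otherwise.

Properties \ref{ind:a} and \ref{ind:d} are immediate. Each old link is replaced by a family inside it that is either finite or locally finite away from $a_n\in P_n$, and this gives \ref{ind:b}. For \ref{ind:c}, consider the subsets selected from the links that replace one old region, and add $a_n$ to them if alternative \ref{alt:infinite} was used there. Their union is a connected subset of the old region that contains its marked points. Thus \ref{ind:c} follows from the same property of $\mathcal L_{n-1}$.

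Let $A_n$ be the union of $P_n$ and the links of $\mathcal L_n$. By \ref{ind:b} and \ref{ind:c}, it is a continuum containing $x$ and $y$. By construction, $A_n\subset A_{n-1}$. Hence $A=\bigcap_nA_n$ is a continuum in $W$ containing $x$ and $y$.

Let $z\in A\cap\Omega$. The regions in $\mathcal L_n$ meet $\CC$ and have diameter less than $1/n$, so $z$ lies on a path of $\mathcal L_n$ for all large $n$. If $a_n\in A$, then $a_n\in P_n$ by \ref{ind:a}. The families of paths and the sets $P_n$ increase with $n$, so \ref{ind:d} yields
\[
\ell_\sigma(A)\le\lim_{n\to\infty}\Big(\sum_{\text{paths }\gamma\in\mathcal L_n}\int_\gamma\sigma\,ds+\sum_{a\in P_n}\sigma(a)\Big)\le L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:extension}]
By the hypothesis and Proposition \ref{prop:continuum}, the function $f$ is $1$-Lipschitz with respect to $d_W$. We apply Lemma \ref{lemma:boundary} with $\lambda=1/\Lambda$ and multiply the resulting function by $\Lambda$.
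\end{proof}

\section{The transboundary potential}\label{section:potential}

Unless otherwise stated, in this section $1<p,q<\infty$ are arbitrary.

\subsection{Upper gradients along continua}
We need the following facts from \cite[Theorem 1.1, Proposition 3.1, Lemma 4.2, and Proposition 4.4]{HPR}. The weight $\rho_0$ and the function $u$ of Definition \ref{definition:potential} exist, and $u$ is of class $C^1$. Moreover, there is a function $\tilde u$, equal to $u$ a.e., such that
\begin{equation}\label{eq:HPR}
|\tilde u(z)-\tilde u(w)|\le\hat\ell(\rho_0,\gamma)
\end{equation}
for all paths $\gamma$ in $X$ with endpoints $z,w\in\Omega$, outside a family of modulus zero.

A path family has modulus zero if and only if some weight of finite energy gives infinite length to all its paths. This follows, as for classical modulus, by adding admissible weights with summable norms. It implies that every weakly admissible weight for $\Gamma$ has energy at least $\Mod_{p,q}\Gamma$.

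We fix a weight $h$ of finite energy such that $\hat\ell(h,\gamma)=\infty$ whenever \eqref{eq:HPR} fails. We may assume that $h=\infty$ where $u\ne\tilde u$ and, since $\Omega$ is bounded, that $h\ge1$ in $\Omega$.

\begin{lemma}\label{lemma:arcs}
A continuum $A\subset X$ with $\HH^1(A\cap\Omega)<\infty$ is arcwise connected.
\end{lemma}

\begin{proof}
Locally connected continua are arcwise connected \cite[Chapter VIII]{Nadler}. If $A$ is not locally connected, then it contains pairwise disjoint continua $A_n$ that converge to a non-degenerate continuum $A_0$ \cite[Chapter V]{Nadler}. Since $\CC$ is totally disconnected, there is a point $z\in A_0\cap\Omega$. Choose $r>0$ such that the closed disk $\overline\D(z,2r)$ lies in $\Omega$ and does not contain $A_0$. For large $n$, the set $A_n$ meets both $\D(z,r)$ and the complement of $\overline\D(z,2r)$, so $\HH^1(A_n\cap\Omega)\ge r$. This contradicts the assumption.
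\end{proof}

\begin{lemma}\label{lemma:gradient}
If $A\subset X$ is a continuum with $\ell_h(A)<\infty$, then
\[
|u(z)-u(w)|\le\ell_{\rho_0}(A)\quad\text{for all $z,w\in A\cap\Omega$.}
\]
\end{lemma}

\begin{proof}
Suppose that $z\ne w$. By Lemma \ref{lemma:arcs}, there is an injective path $\gamma$ in $A$ from $z$ to $w$. Since $\HH^1(|\gamma|\cap\Omega)<\infty$, we have $\hat\ell(\rho,\gamma)=\ell_\rho(|\gamma|)$ for every weight $\rho$. Hence \eqref{eq:HPR} holds for all subpaths of $\gamma$ with endpoints in $\Omega$. Also, $u=\tilde u$ at $\HH^1$-almost every point of $|\gamma|\cap\Omega$. We approximate $z$ and $w$ by such points and use the continuity of $u$.
\end{proof}

We call an injective path $\gamma\in\Gamma$ with $\ell_h(|\gamma|)<\infty$ a \textit{good arc}. The trace of any path of $\Gamma$ contains an injective path of $\Gamma$, and $\ell_\rho(|\gamma|)\le\hat\ell(\rho,\gamma)$ for every path $\gamma$. Therefore, a weight $\rho$ is weakly admissible for $\Gamma$ provided that $\ell_\rho(|\gamma|)\ge1$ for all good arcs.

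If $z\in\Omega$ lies on a good arc $\gamma$, we denote by $\gamma_{\le z}$ and $\gamma_{\ge z}$ the parts of $|\gamma|$ before and after $z$. Lemma \ref{lemma:gradient} and the boundary values of $u$ give
\begin{equation}\label{eq:parts}
\ell_{\rho_0}(\gamma_{\le z})\ge u(z)\qquad\text{and}\qquad\ell_{\rho_0}(\gamma_{\ge z})\ge1-u(z).
\end{equation}
In particular, $\ell_{\rho_0}(|\gamma|)\ge1$ for every good arc.

\subsection{Consequences of extremality}

\begin{lemma}\label{lemma:lower}
For every $a\in\CC$ we have $\rho_0(a)\le\osc_au$.
\end{lemma}

\begin{proof}
Let $\rho(a)=\osc_au$ and $\rho=\rho_0$ elsewhere. Consider a good arc $\gamma$ through $a$. Since $\CC$ is totally disconnected, there are points $z_n,w_n\in\Omega$ on $\gamma$, before and after $a$ respectively, that converge to $a$. By \eqref{eq:parts},
\[
\ell_\rho(|\gamma|)\ge u(z_n)+\osc_au+1-u(w_n).
\]
Letting $n\to\infty$ gives $\ell_\rho(|\gamma|)\ge1$. The lengths of the other good arcs are unchanged. Thus $\rho$ is weakly admissible, and the inequality $E_{p,q}(\rho)\ge E_{p,q}(\rho_0)$ gives the conclusion.
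\end{proof}

\begin{proposition}[Maximum principle]\label{prop:maximum}
Let $F\subset X$ be compact, let $V$ be a component of $S\setminus F$ that does not contain $J$, and let $M\in\R$. Suppose that for each $x\in F$ there are a continuum $A_x\subset X$ containing $x$, possibly a single point, and a point $z_x\in A_x\cap\Omega$ such that
\[
\ell_h(A_x)<\infty\qquad\text{and}\qquad u(z_x)+\ell_{\rho_0}(A_x)\le M.
\]
Then $u\le M$ in $V\cap\Omega$. The same statement holds with $1-u$ in place of $u$.
\end{proposition}

\begin{proof}
Suppose that $u>M$ on a closed disk $B\subset V\cap\Omega$. We show that $\rho=\rho_0\chi_{X\setminus B}$ is weakly admissible. It suffices to consider a good arc $\gamma$ that meets $B$. If $z$ is its first point in $B$, then $\ell_\rho(\gamma_{\le z})>M$ by \eqref{eq:parts}. After its last point in $B$ the arc tends to $J$, so it meets $F$ at some later point $x$. Let $T$ be the part of $|\gamma|$ from $x$ onward. For $w\in T\cap\Omega$, we apply Lemma \ref{lemma:gradient} to the union of $A_x$ with the subarc from $x$ to $w$ and obtain
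\[
u(w)\le u(z_x)+\ell_{\rho_0}(A_x)+\ell_{\rho_0}(T)\le M+\ell_\rho(T).
\]
Letting $w$ tend to $\xi_3$ gives $\ell_\rho(T)\ge1-M$. The sets $\gamma_{\le z}$ and $T$ are disjoint, so $\ell_\rho(|\gamma|)\ge1$.

By extremality, $\nabla u=0$ in $B$. Hence $u$ is locally constant in $\{z\in V\cap\Omega:u(z)>M\}$, and for each $c>M$ the set $G_c=\{z\in V\cap\Omega:u(z)=c\}$ is open. By Lemma \ref{lemma:gradient} we have $u\le M$ on $F\cap\Omega$, so $G_c$ is also closed in $\Omega$. Since $\Omega$ is connected and $u$ is not constant, $G_c$ is empty. For the statement about $1-u$ we reverse the direction of the arcs.
\end{proof}

\subsection{A continuous upper gradient}
Theorem \ref{theorem:extension} requires a weight that is continuous in $\Omega$. We obtain one by the classical device of averaging over disks of variable radius.

\begin{lemma}\label{lemma:smoothing}
Let $\varepsilon>0$ and $\rho=\rho_0+\varepsilon h$. There is a finite weight $\sigma$ that equals $\rho$ on $\CC$, is continuous, positive, and $p$-integrable on $\Omega$, and satisfies
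\[
|u(z)-u(w)|\le\ell_\sigma(A)
\]
for every continuum $A\subset X$ and all $z,w\in A\cap\Omega$.
\end{lemma}

\begin{proof}
Here distances are Euclidean. For $z\in\Omega$, let $2r(z)$ be the supremum of the radii of the disks $B\subset\Omega$ centered at $z$ that satisfy $\diam u(B)\le\dist(B,\partial\Omega)$, and let $r=0$ outside $\Omega$. The condition on $B$ is inherited by every disk contained in $B$, so $r$ is $\frac12$-Lipschitz. Also, $r>0$ in $\Omega$. For $y$ in the unit disk $\D$, the map $\Phi_y(z)=z+r(z)y$ is a $\frac32$-Lipschitz homeomorphism of $\C$ that fixes each point outside $\Omega$. It induces a homeomorphism of $X$ that fixes each point of $\CC$, and
\begin{equation}\label{eq:shift}
|u(\Phi_y(z))-u(z)|\le\dist(z,\partial\Omega)\quad\text{for $z\in\Omega$.}
\end{equation}
We set $\sigma=\rho$ on $\CC$ and
\[
\sigma(z)=1+|\nabla u(z)|+\frac3{2\pi}\int_\D\rho(\Phi_y(z))\,dm_2(y),\quad z\in\Omega.
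\]
The last term is a multiple of the mean of $\rho$ over $\D(z,r(z))$. It is continuous, and it lies in $L^p(\Omega)$ by the Hardy--Littlewood maximal theorem.

To prove the inequality we may assume that $\ell_\sigma(A)<\infty$ and, by Lemma \ref{lemma:arcs}, that $A$ is an arc from $z$ to $w$. If $A\subset\Omega$, it follows from $\sigma\ge|\nabla u|$. Otherwise, considering the parts of $A$ before its first and after its last point in $\CC$, we see that
\[
\dist(z,\partial\Omega)+\dist(w,\partial\Omega)\le\HH^1(A\cap\Omega).
\]
By Lemma \ref{lemma:gradient} we have $|u(\Phi_y(z))-u(\Phi_y(w))|\le\ell_\rho(\Phi_y(A))$, since the right-hand side is infinite when that lemma does not apply. Combining this with \eqref{eq:shift}, we obtain
\[
|u(z)-u(w)|\le\HH^1(A\cap\Omega)+\frac32\int_{A\cap\Omega}\rho\circ\Phi_y\,d\HH^1+\sum_{a\in A\cap\CC}\rho(a).
\]
Averaging over $y\in\D$ completes the proof.
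\end{proof}

Since $\sum_{a\in\CC}\sigma(a)^q<\infty$, this weight satisfies the assumptions of Theorem \ref{theorem:extension} for every region $W$, with $f=u|_{\partial W}$.

\subsection{The oscillation identity}
We can now prove the precise form of Theorem \ref{theorem:intro}.

\begin{theorem}\label{theorem:restate}
Let $1<q\le2\le p<\infty$ and let $\Omega=Q\setminus K$ be any domain as in Section \ref{section:background}. Then
\[
\osc_au=\rho_0(a)\quad\text{for every $a\in\CC$.}
\]
In particular, $u$ has a limit at all but countably many components of $K$, and
\[
\Mod_{p,q}\Gamma=\int_\Omega|\nabla u|^p\,dm_2+\sum_{a\in\CC}(\osc_au)^q.
\]
\end{theorem}

\begin{proof}
Fix $a\in\CC$. By Lemma \ref{lemma:lower}, it suffices to show that $\osc_au\le\rho_0(a)$. Let $0<\varepsilon<1$ and let $\rho$ and $\sigma$ be as in Lemma \ref{lemma:smoothing}. Since $p\ge2$ and $\Omega$ is bounded, $\rho\sigma$ is integrable over $\Omega$. Since $q\le2$, we have $\sum_{b\in\CC}\rho(b)^2<\infty$. By dominated convergence, a sufficiently small Jordan region $U$ containing $a$ satisfies
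\begin{equation}\label{eq:small}
\int_{U\cap\Omega}\rho\sigma\,dm_2+\sum_{b\in(U\cap\CC)\setminus\{a\}}\rho(b)^2<\frac{\varepsilon^2}2.
\end{equation}
Let $g$ be the extension of $u|_{\partial U}$ given by Theorem \ref{theorem:extension} with $\Lambda=1+\varepsilon$. We define $g^\pm$ on $U$ by taking limits within $U\cap\Omega$. The function $g^+$ is upper semicontinuous and $g^-$ is lower semicontinuous, so the level sets
\[
L_t=\{x\in U:g^-(x)\le t\le g^+(x)\},\quad t\in\R,
\]
are compact. A point $b\in U\cap\CC$ belongs to $L_t$ precisely when $t$ lies in an interval of length $\osc_bg\le2\rho(b)$. Also, $\HH^1(L_t\cap\partial U)=0$ for all but countably many $t$. Hence the coarea formula and \eqref{eq:small} give
\begin{equation}\label{eq:coarea}
\int_\R\ell_\rho(L_t\setminus\{a\})\,dt=\int_{U\cap\Omega}\rho\,|\nabla g|\,dm_2+\sum_{b\in(U\cap\CC)\setminus\{a\}}\rho(b)\osc_bg<\varepsilon^2.
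\end{equation}

We claim that
\begin{equation}\label{eq:upper}
\osc_au\le2\varepsilon\qquad\text{or}\qquad u^+(a)\le g^+(a)+2\varepsilon.
\end{equation}
By \eqref{eq:coarea}, there is $t\in(g^+(a),g^+(a)+\varepsilon)$ with $\ell_\rho(L_t)<\varepsilon$; note that $a\notin L_t$. In particular, $\ell_h(L_t)<\infty$ and $\ell_{\rho_0}(L_t)<\varepsilon$. The open set $\{x\in\inter U:g^+(x)<t\}$ contains $a$, and its boundary lies in the compact set
\[
F'=L_t\cup\{z\in\partial U:u(z)\le t\}.
\]
Thus $F'$ separates $a$ from $J$. If a compact subset of a sphere separates two points, then so does one of its components \cite[Theorem V.14.3]{Newman}. Let $F$ be a component of $F'$ that separates $a$ from $J$, and let $V$ be the component of $S\setminus F$ containing $a$.

Suppose first that $F\cap\partial U=\emptyset$. Then $F$ is a non-degenerate continuum in $L_t$, so it contains a point $z_0\in\Omega$. We apply Proposition \ref{prop:maximum} to $u$ and to $1-u$, with $A_x=F$ and $z_x=z_0$ for all $x\in F$. It follows that $|u-u(z_0)|\le\varepsilon$ in $V\cap\Omega$, and hence $\osc_au\le2\varepsilon$.

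Suppose next that $F\cap\partial U\ne\emptyset$. For $x\in F\cap\partial U$ we have $u(x)\le t$, and we take $A_x=\{x\}$ and $z_x=x$. For $x\in F\setminus\partial U$, let $A_x$ be the closure of the component of $F\setminus\partial U$ containing $x$. Then $A_x\subset L_t$. By the boundary bumping theorem \cite[Chapter V]{Nadler}, $A_x$ contains a point $z_x\in\partial U$, and there $u(z_x)=g(z_x)=t$. Proposition \ref{prop:maximum} gives $u\le t+\varepsilon$ in $V\cap\Omega$. This proves \eqref{eq:upper}.

The same argument, applied to $1-u$ and $1-g$, shows that $\osc_au\le2\varepsilon$ or $u^-(a)\ge g^-(a)-2\varepsilon$. In all cases,
\[
\osc_au\le\osc_ag+4\varepsilon\le(1+\varepsilon)\big(\rho_0(a)+\varepsilon h(a)\big)+4\varepsilon.
\]
Since $h(a)$ is finite and independent of $\varepsilon$, we conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Modulus and capacity}

\begin{proof}[Proof of Theorem \ref{theorem:capacity}]
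Let $0<\varepsilon<1$ and let $\sigma$ be as in Lemma \ref{lemma:smoothing}. Cover $\CC$ by finitely many disjoint Jordan regions $U_i$ that are so small that $\sum_i\int_{U_i\cap\Omega}\sigma^p\,dm_2<\varepsilon$. In each $U_i$ we replace $u$ by the extension of $u|_{\partial U_i}$ given by Theorem \ref{theorem:extension} with $\Lambda=1+\varepsilon$. The resulting function is locally Lipschitz and agrees with $u$ near $J$. Therefore
\[
\Capa_{p,q}\le\int_\Omega|\nabla u|^p\,dm_2+2^p\varepsilon+(1+\varepsilon)^q\sum_{a\in\CC}\big(\rho_0(a)+\varepsilon h(a)\big)^q.
\]
As $\varepsilon\to0$, the right-hand side tends to $E_{p,q}(\rho_0)=\Mod_{p,q}\Gamma$.

Now suppose that $\CC$ is countable, and let $g$ be a competitor for $\Capa_{p,q}$ with finite energy. Let $\rho(a)=\osc_ag$ for $a\in\CC$. In $\Omega$, let $\rho$ be the pointwise upper Lipschitz constant of $g$, which equals $|\nabla g|$ a.e. Let $\gamma\in\Gamma$ and $0<t<1$. The connected set $|\gamma|$ meets both of the disjoint open sets $\{g^+<t\}$ and $\{g^->t\}$, so it is not contained in their union. Hence
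\[
(0,1)\subset g(|\gamma|\cap\Omega)\cup\bigcup_{a\in|\gamma|\cap\CC}[g^-(a),g^+(a)].
\]
The first set has measure at most $\int_\gamma\rho\,ds$ and the union is countable, so $\hat\ell(\rho,\gamma)\ge1$. Thus $\rho$ is admissible for $\Gamma$, and $\Mod_{p,q}\Gamma\le\Capa_{p,q}$.
\end{proof}

\end{document}
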